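\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
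\newcommand{\sm}{\sigma}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Comparison and infiniteness in labeled graph $C^*$-algebras]
{Cuntz comparison and infinite hereditary subalgebras
of labeled graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Cuntz semigroup of a labeled graph $C^*$-algebra is
unperforated: $a\otimes 1_n\precsim b\otimes 1_n$ implies $a\precsim b$.
No simplicity or aperiodicity is assumed, and the result holds for the
$C^*$-algebra of any partial local homeomorphism of a second countable,
locally compact, totally disconnected Hausdorff space.
We also determine, in terms of the labeled space, exactly which hereditary
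subalgebras contain an infinite projection, and so obtain a necessary and
sufficient condition for the property (IH).
These results turn the two main theorems of Jeong, Kang and Park on purely
infinite labeled graph $C^*$-algebras into statements about single positive
elements and single hereditary subalgebras, and remove their hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Pure infiniteness has two common extensions from simple to general
$C^*$-algebras. One, called (IH) in \cite{JKP}, asks for an infinite
projection in each nonzero hereditary subalgebra. The other, due to Kirchberg
and R\o rdam \cite{KR}, is a comparison property: there are no characters, and
a positive element $b$ dominates in the sense of Cuntz all positive elements of
the ideal it generates. We reserve the name \emph{purely infinite} for the
second. For graph $C^*$-algebras both can be read off from the loops of the
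graph \cite{BPRS,HS}. For the labeled graph $C^*$-algebras of Bates and Pask
\cite{BP}, Jeong, Kang and Park proved the following.

\begin{thm}\label{thm-JKP} {\rm (\cite[Theorems 1.3 and 1.4]{JKP})}
Let $C^*(E,\CL,\CE)=C^*(s_a,p_A)$.
\begin{enumerate}
\item[(a)] The property (IH) holds provided that $(E,\CL,\CE)$ is
disagreeable and each vertex connects to a loop.
\item[(b)] For strongly disagreeable $(E,\CL,\CE)$, pure infiniteness is
equivalent to proper infiniteness of all nonzero $p_A$, and to the property
(IH) for all quotients.
\end{enumerate}
\end{thm}

\noindent
They obtained a converse to (a) in the presence of enough minimal sets, and
expected the hypothesis of (b) to be necessary for pure infiniteness. Carlsen
and Kang \cite{CK} later showed that pure infiniteness forces Condition (K)
for locally finite Boolean dynamical systems. Related sufficient conditions for
topological graphs are in \cite{Ka4,Li}, and a dichotomy conditional on almost
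unperforation is in \cite{RS}. For minimal groupoids, dynamical comparison was
recently established by Geffen, Hua and Kranz \cite{GHK} for surjective local
homeomorphisms in finite dimension, and by Liu, Ma and Wu \cite{LMW} in the
amenable ample case. Without minimality, the closest results we know concern
ordinary graphs. Ara, Moreno and Pardo \cite{AMP} computed the monoid of
projections of a row-finite graph algebra and showed that it is unperforated.
Chan \cite{Ch} computed the Cuntz semigroup for a finite graph and showed that
it is almost unperforated.

In this paper we treat an arbitrary positive element, or hereditary subalgebra,
of an arbitrary labeled graph $C^*$-algebra. The algebra may have finite and
infinite parts, infinitely many ideals, and ideals which are not
gauge-invariant.

\vskip 1pc

Section 2 recalls labeled spaces and their groupoid models. In Section 3 we cut
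the groupoid along a sparse set, so that a given self-adjoint element can be
moved approximately into an extension of a circle algebra by an AF algebra.

In Section 4 we use this to describe all projections and to settle the property
(IH). Loops have to be replaced by the following notion. Call a set $B$ in the
accommodating set $\CB$ \emph{growing} if $\sum_a 1_{r(B,a)}\gneq 1_B$, and
\emph{shrinking} if $\sum_a 1_{r(B,a)}\lneq 1_B$, where $a$ runs over the
alphabet.

\begin{thm} {\rm (Theorem~\ref{thm-IH} and Corollary~\ref{cor-her})}
Let $(E,\CL,\CB)$ be a labeled space.
\begin{enumerate}
\item[(a)] $C^*(E,\CL,\CB)$ has the property (IH) if and only if every
nonempty $A\in\CB$ connects to a growing set.
\item[(b)] A hereditary subalgebra of $C^*(E,\CL,\CB)$ contains an infinite
projection if and only if the ideal it generates contains $p_B$ for some
growing or shrinking set $B$.
\end{enumerate}
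\end{thm}

\noindent
Example~\ref{ex-noloop} is a disagreeable labeled space with no loops whose
algebra has (IH). Thus the converse of Theorem~\ref{thm-JKP}(a) is false.

\vskip 1pc

Section 5 contains part (b) above and our main result.

\begin{thm}\label{thm-intro}
{\rm (Theorem~\ref{thm-Cu} and Corollary~\ref{cor-element})}
Let $(E,\CL,\CB)$ be a labeled space and let
$a,b\in C^*(E,\CL,\CB)\otimes\CK$ be nonzero positive elements.
\begin{enumerate}
\item[(a)] If $a\otimes 1_n\precsim b\otimes 1_n$ for some $n\geq1$, then
$a\precsim b$.
\item[(b)] If some $a\otimes 1_n$ is infinite (properly infinite), then so is
$a$.
\item[(c)] $a$ is properly infinite if and only if no lower semicontinuous
trace gives it finite nonzero rank.
\end{enumerate}
\end{thm}

\noindent
We prove this for all partial local homeomorphisms of zero-dimensional spaces.
It therefore also covers all countable graphs and all crossed products of the
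Cantor set by $\Z$. Part (a) is stronger than strict comparison, and it does
not follow from $\mathcal Z$-stability or finite nuclear dimension
(Remark~\ref{rmk-sharp}). We end by noting that the hypothesis of
Theorem~\ref{thm-JKP}(b) can be deleted, and that it follows from each of the
three conditions there (Corollary~\ref{cor-PI}).

\section{Preliminaries}

\subsection{Labeled spaces and their $C^*$-algebras}
We use the notation of \cite{JKP}. Let $E$ be a countable directed graph whose
edges are labeled by a map $\CL$ onto an alphabet. For $A\subset E^0$ and a
word $\af$, let $r(A,\af)$ be the set of end vertices of paths with label $\af$
that start in $A$. This is $A$ if $\af$ is empty. Put $r(\af)=r(E^0,\af)$.

\vskip .5pc
\noindent{\bf Assumption.}
In a \emph{labeled space} $(E,\CL,\CB)$, the graph has no sinks and $\CB$ is a
countable ring of subsets of $E^0$. It contains $r(a)$ and $r(A,a)$ for all
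letters $a$ and all $A\in\CB$. We require
$r(A\cap B,a)=r(A,a)\cap r(B,a)$ for $A,B\in\CB$, and that for each $A\in\CB$
only finitely many $r(A,a)$ are nonempty.
\vskip .5pc

This includes the labeled spaces $(E,\CL,\CE)$ of \cite{JKP}, where $\CE$ is
the smallest such ring. The algebra $C^*(E,\CL,\CB)$ is universal for partial
isometries $s_a$ and projections $p_A$ such that $A\mapsto p_A$ is a Boolean
homomorphism and
$$p_As_a=s_ap_{r(A,a)},\qquad s_a^*s_b=\dt_{a,b}\,p_{r(a)},\qquad
p_A=\sum_a s_ap_{r(A,a)}s_a^*.$$
One has $p_A\neq0$ for $A\neq\emptyset$. Let $\CF$ be the group of integer
valued functions on $E^0$ spanned by the $1_A$, $A\in\CB$. The formula
$T1_A=\sum_a1_{r(A,a)}$ defines a positive homomorphism $T:\CF\to\CF$.

\subsection{Partial local homeomorphisms}
A \emph{system} $(X,\sm)$ consists of a second countable, locally compact,
totally disconnected Hausdorff space $X$ and a local homeomorphism $\sm:U\to X$
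on an open set $U\subset X$. It is \emph{compact} if $X$ and $U$ are compact.
Its groupoid
$$G_\sm=\{(x,i-j,x'):\ i,j\geq0,\ \sm^ix=\sm^jx'\}$$
is Hausdorff, \'etale and amenable \cite{Re}. The arrow $(x,k,x')$ has range
$x$, degree $k$ and source $x'$. Put $C^*(\sm)=C^*(G_\sm)$. Orbits and
invariant sets are always those of the groupoid.

Define $L:C_c(U)\to C_c(X)$ by $Lg(y)=\sum_{\sm x=y}g(x)$. For
$f\in C_c(X,\N)$, where $0\in\N$, the \emph{diagonal projection} of $f$ is
$d(f)=\bigoplus_{j\geq1}1_{\{f\geq j\}}\in C^*(\sm)\otimes\CK$. We have
$d(f+f')\sim d(f)\oplus d(f')$, and $d(g)\sim d(Lg)$ for $g\in C_c(U,\N)$.

\begin{remarks}\label{rmk-gpd}
We use the following known facts.
\begin{enumerate}
\item[(a)] An invariant open set $O$ gives an ideal $C^*(\sm|_O)$ with quotient
$C^*(\sm|_{X\setminus O})$. All ideals arise in this way if $G_\sm$ is
effective on every closed invariant set \cite{Si}. If $G_\sm$ is effective,
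each nonzero hereditary subalgebra contains a projection equivalent to $1_K$
for a nonempty compact open set $K$ \cite[Section 3]{BCS}.
\item[(b)] The kernel of $C_c(X,\Z)\to K_0(C^*(\sm))$ is
$\{Lg-g:g\in C_c(U,\Z)\}$; see \cite[Corollary 6.10]{Ka1} and
\cite[Section 10]{Ka2}.
\item[(c)] By \cite{BCM}, $C^*(E,\CL,\CB)=C^*(\sm)$ for a system with
$C_0(X)=\overline{\rm span}\{s_\af p_As_\af^*\}$. Here $s_a$ is the indicator
function of $\{(x,1,\sm x):x\in X_a\}$, where $1_{X_a}=s_as_a^*$. Under our
assumption $U=X$. We identify $1_A\in\CF$ with $p_A\in C_c(X,\Z)$. Since
$Lg=\sum_as_a^*gs_a$, the map $L$ extends $T$, and each $g\in C_c(X,\Z)$ has
$L^kg\in\CF$ for all large $k$.
\end{enumerate}
\end{remarks}

\subsection{Cuntz comparison}
For positive elements, $a\precsim b$ means that $x_k^*bx_k\to a$ for some
sequence $(x_k)$. We write $[a]$ for the class of $a$ in the Cuntz semigroup,
abbreviate $[d(f)]$ to $[f]$, and denote by $\Her(a)$ the hereditary subalgebra
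generated by $a$. A nonzero $a$ is \emph{infinite} if $a\oplus b\precsim a$ for
some $b\neq0$, and \emph{properly infinite} if $a\oplus a\precsim a$. For
projections these notions have their usual meaning \cite{KR}.

\begin{remarks}\label{rmk-Cu}
The following facts are standard.
\begin{enumerate}
\item[(a)] If $x,y$ are self-adjoint and $\|x-y\|\leq\ep$, then
$(x-\ep)_+\precsim y_+$.
\item[(b)] Projections lift modulo AF ideals, and an extension of an AF algebra
by an AF algebra is AF \cite[Section III.6]{Da}. If $J$ is an AF ideal and
$a\precsim b$ modulo $J$, then for every $\ep>0$ there is a projection
$j\in J\otimes\CK$ with $(a-\ep)_+\precsim b\oplus j$. This follows from (a),
because $J$ has an approximate unit of projections.
\item[(c)] In $C_0(X)\otimes\CK$, with $X$ zero-dimensional or a circle,
$a\precsim b$ if and only if $\rank a\leq\rank b$ pointwise \cite{Ro}.
\end{enumerate}
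\end{remarks}

\begin{lem}\label{lem-reduce}
For any system, $C^*(\sm)\otimes\CK$ is the closure of an increasing union of
algebras $C^*(\sm_k)$ of compact systems, whose diagonal projections are
equivalent to diagonal projections for $\sm$.

If $m[a]\leq n[b]$ and $\ep>0$, then for some $k$ there are
$a',b'\in C^*(\sm_k)_+$ with $(a-\ep)_+\precsim a'$, $b'\precsim b$, and
$m[a']\leq n[b']$ in $\Cu(C^*(\sm_k))$. If $a$ is a projection, $a'$ can be
taken to be an equivalent projection.
\end{lem}

\begin{proof}
Choose compact open sets $U_k\uparrow U$ and $X_k\uparrow X$ with
$U_k\cup\sm(U_k)\subset X_k$. The groupoids of $(X_k,\sm|_{U_k})$ are open in
$G_\sm$ and increase to it. On $X_k\times\{1,\dots,k\}$ put
$\sm_k(x,i)=(x,i-1)$ for $i>1$, and $\sm_k(x,1)=(\sm x,1)$ for $x\in U_k$. Then
$C^*(\sm_k)=M_k(C^*(\sm|_{U_k}))$, which gives the first assertion.

For the second, assume $\ep<1$ and choose $w$ with
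$\|a\otimes1_m-w^*(b\otimes1_n)w\|<\ep/2$. For small $\dt$, approximate $a,b,w$
within $\dt$ by $a_0\geq0$, $b_0\geq0$, $w_0$ over some $C^*(\sm_k)$. The
inequality remains true for $a_0$, $b'=(b_0-\dt)_+$ and $w_0$. Take
$a'=(a_0-\ep/2)_+$. If $a$ is a projection, choose $a_0$ to be one and take
$a'=a_0$.
\end{proof}

\section{Cutting the groupoid along a marker set}

In this section $(X,\sm)$ is a compact system. We fix a finite clopen partition
$\{U_c\}_{c\in\Sigma}$ of $U$ such that $\sm$ is injective on each $U_c$.

\subsection{Markers}
Let $D\geq1$, and let $\CP$ be a finite clopen partition of $X$ refining
$\{U_c\}\cup\{X\setminus U\}$. The \emph{itinerary} of $x$ is the finite or
infinite sequence of atoms of $\CP$ containing $x,\sm x,\sm^2x,\dots$. A word
$w_0\cdots w_{l-1}$ \emph{has period} $p$ if $w_i=w_{i+p}$ whenever $i+p<l$.
Let $\rho(x)\leq\infty$ be the supremum of the lengths of those initial words
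of the itinerary of $x$ which have a period at most $D$. Each set
$\{\rho\geq l\}$ is clopen. Put $W=\{\rho>5D\}$.

The next lemma is a form of Krieger's marker lemma \cite{Kr} for maps that need
not be injective; compare the hitting sets in \cite{CJMST}. Its proof uses the
semi-kernel argument of Chv\'atal and Lov\'asz \cite{CL}.

\begin{lem}\label{lem-marker}
There is a clopen set $Y\subset U\setminus W$ such that, with
$\tau=\sm|_{U\setminus Y}$ and $X_0=X\setminus\dom\tau$, the following hold.
\begin{enumerate}
\item[(a)] $\sm^j(Y)\cap Y=\emptyset$ for $1\leq j\leq D$.
\item[(b)] On $W$ the map $\tau$ is injective and $\rho\circ\tau=\rho-1$.
Moreover $\tau(W)\subset W\cup Y$.
\item[(c)] Every $x\notin W$ reaches $X_0$ in at most $3D$ steps.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $w_0\cdots w_{2D}$ has period $p\leq D$ and $w_1\cdots w_{2D}$ has
period $p'\leq D$. Then $w_0=w_p=w_{p+p'}=w_{p'}$. It follows that if
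$\rho(x)>2D$, then $\rho(\sm x)=\rho(x)-1$ and the atom of $x$ is determined by
$\sm x$. In particular $\sm$ is injective on $\{\rho>2D\}$.

Write $x\to x'$ if $x'=\sm^jx$ for some $1\leq j\leq D$, and $x\to K$ if
$x\to x'$ for some $x'\in K$. Put
$$Y_0=\{\rho=5D\},\qquad S=\{x\in U:\rho(x)<4D,\ x\not\to Y_0\}.$$
No point of the clopen set $S$ has $x\to x$, since such a point has
$\rho=\infty$. So $S$ is a disjoint union of clopen sets $S_1,\dots,S_k$ which
are \emph{independent}, that is, contain no pair $x\to x'$.

We show by induction on $k$ that any such union has an independent clopen
subset $Y_1$ which each of its points reaches in at most $2D$ steps. The case
$k=0$ is trivial. Apply the induction hypothesis to
$\{x\in S\setminus S_1:x\not\to S_1\}$ to get a set $Y'$, and put
$Y_1=Y'\cup\{x\in S_1:x\not\to Y'\}$. This set is independent. The points of
$S_1$ reach it in at most $D$ steps, so the points $x\to S_1$ reach it in at
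most $2D$ steps. This completes the induction.

Let $Y=Y_0\cup Y_1$. If $y\in Y_0$ and $y\to x$, then $4D\leq\rho(x)<5D$, so
$x\notin Y$. With the choice of $Y_1$ this gives (a), and (b) is clear. A point
of $U$ with $\rho<4D$ lies in $S$ or satisfies $x\to Y_0$. A point with
$4D\leq\rho<5D$ reaches $\{\rho=4D-1\}\subset S$ in at most $D$ steps. This
proves (c).
\end{proof}

\subsection{The algebra of the cut system}
The subalgebra $C^*(\tau)\subset C^*(\sm)$ is an analogue of Putnam's
orbit-breaking subalgebra \cite{Pu}. An arrow $(x,i-j,x')$ of $G_\sm$, written
with $i,j$ minimal, belongs to $G_\tau$ exactly when $\sm^lx\notin Y$ for $l<i$
and $\sm^lx'\notin Y$ for $l<j$. The minimal pair $(i,j)$ is locally constant.
Hence $G_\tau$ is clopen in $G_\sm$, and restriction of functions is a
conditional expectation $\Phi:C^*(\sm)\to C^*(\tau)$.

Let $Z$ be the intersection of the domains and ranges of all powers of $\tau$.
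By Lemma~\ref{lem-marker}, an infinite forward $\tau$-trajectory lies in
$\{\rho=\infty\}\subset W$, where $\tau$ is injective. So $Z$ is a compact
$G_\tau$-invariant set on which $\tau$ is a homeomorphism. The itineraries of
its points have period at most $D$. They form a finite set $\Xi$ which is
permuted by the shift. Let $\pi:C^*(\tau)\to C(Z)\rtimes\Z$ be the quotient
map, and put
$$J=\ker\pi,\qquad
\fD=C(\Xi)\rtimes\Z\cong\bigoplus_\kappa M_{|\kappa|}(C(\T)),\qquad
\fB=\pi^{-1}(\fD).$$
Here $\kappa$ runs over the cycles of $\Xi$, and $\fD$ is embedded in
$C(Z)\rtimes\Z$ by the itinerary map. Let $\Omega_k$ be the set of points which
are the source of at most $k$ arrows of $G_\tau$, and let
$\Omega=\bigcup_k\Omega_k$.

\begin{lem}\label{lem-structure}
The system $(X,\tau)$ has the following properties.
\begin{enumerate}
\item[(a)] Each $\Omega_k$ is clopen and invariant. There are disjoint clopen
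invariant sets $X_\kappa$ such that $X_\kappa\cap Z$ consists of the points of
$Z$ with itinerary in $\kappa$.
\item[(b)] Put $J_0=C^*(\tau|_\Omega)$. Each of $J_0$ and $J/J_0$ has a full
corner $C_0(X_1)$, where $X_1$ is a clopen subset of its unit space. In
particular $J$ is AF.
\item[(c)] Every projection in $\fB\otimes\CK$ is equivalent in
$C^*(\tau)\otimes\CK$ to a diagonal projection.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Count the arrows with source $x$ which are products of at most $l$ arrows
$(y,1,\tau y)^{\pm1}$. This number is locally constant in $x$, and it increases
strictly with $l$ until all arrows with source $x$ are counted. Taking $l=k$
shows that $\Omega_k$ is clopen. It is clearly invariant.

The clopen set $X'=W\cup X_0$ is forward invariant, $\tau$ is injective on it,
and every point enters it in bounded time. If $\rho(x)\geq5D$, the first $2D$
terms of the itinerary of $x$ extend uniquely to a sequence of period at most
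$D$ \cite{FW}. Let $\kappa(x)$ be the cycle of this sequence under the shift.
Then $\kappa(\tau x)=\kappa(x)$ on $W$. So
$\{x:\rho(x)\geq5D,\ \kappa(x)=\kappa\}$ is clopen and invariant in $X'$. Let
$X_\kappa$ be the set of points which enter $X'$ in this set.

(b) An orbit outside $Z$ has trivial isotropy, and it meets $X'$ in a finite
segment or in a half-line of $\tau$. The first case occurs exactly for the
orbits in $\Omega$. These meet $X_0$ exactly once, while a half-line meets the
clopen set $X'\setminus(W\cap\tau(W))$ exactly once. This gives the two
corners, and $J$ is AF by Remarks~\ref{rmk-Cu}(b).

(c) Let $O\subset O'$ be invariant open sets. Let $p$ be a projection over
$C^*(\tau|_{O'})$ which is equivalent, modulo $I=C^*(\tau|_O)\otimes\CK$, to
$d(f)$ with $f\in C_c(O',\N)$. Lift the partial isometry to an element
$x=px\,d(f)$. Then $d(f)-x^*x\in I$. Multiplying $f$ and $x$ on the right by
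$1-1_K$, for a large compact open $K\subset O$, we get $\|d(f)-x^*x\|<1$. Hence
$p\sim d(f)\oplus p'$ for a projection $p'\in I$.

Projections over $\fD$, $J/J_0$ and $J_0$ are equivalent to diagonal ones. So
three applications of this observation prove (c).
\end{proof}

\subsection{Moving elements into the cut algebra}
For a word $\af$ over $\Sigma$, let $\af y$ denote the point, if there is one,
which passes successively through $U_{\af_1},\dots,U_{\af_{|\af|}}$ and then
arrives at $y$. Let $\Gamma_y$ be the set of $\af$ for which $\af y$ exists,
and let $s_\af$ be the indicator function of the set of arrows
$(\af y,|\af|,y)$.

A locally constant function $h$ on $G_\sm$ has \emph{width at most $R$} if it
is supported on arrows $(x,i-j,x')$ with $\sm^ix=\sm^jx'$ and $i,j\leq R$. The
functions of finite width form a dense $*$-subalgebra of $C^*(\sm)$. For such
an $h$ and $y\in U$, define an operator on $\ell^2(\Gamma_y)$ by the matrix
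$$\ul h_y(\af,\bt)=h(\af y,|\af|-|\bt|,\bt y).$$
It is a compression of the image of $h$ in the regular representation at $y$.
Its entries vanish when $|\af|$ and $|\bt|$ differ by more than $R$.

Let $P_k$ be the family of projections of the spaces $\ell^2(\Gamma_y)$ onto
the span of the words of length less than $k$. A \emph{field} is a family
$t=(t_y)_{y\in U}$ of operators on these spaces, with locally constant matrix
entries $t_{\af\bt}$, such that $t=P_ktP_k$ for some $k$. Fields carry the
supremum norm.

\begin{lem}\label{lem-WvN}
Let $h$ be self-adjoint of finite width, $k\geq1$ and $\dt>0$. There is a field
of projections $q\geq P_k$ with $\|[q,\ul h]\|<\dt$.
\end{lem}

\begin{proof}
Fix $y$. By the Weyl--von Neumann theorem there are finite rank projections on
$\ell^2(\Gamma_y)$ which tend strongly to $1$ and asymptotically commute with
$\ul h_y$. A small perturbation of one of them satisfies
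$P_k\leq q_y\leq P_{k'}$ for some $k'$, and $\|[q_y,\ul h_y]\|<\dt$. These
conditions involve only words of bounded length, so the same matrix works on a
clopen neighborhood of $y$. Now use compactness of $U$.
\end{proof}

By Lemma~\ref{lem-marker}(a), the sets $\{\af y:y\in Y\}$, $|\af|<D$, are
disjoint and the elements $s_\af1_Y$ belong to $J$. Therefore
$$t\mapsto\wh t=\sum_{\af,\bt}s_\af\,1_Yt_{\af\bt}\,s_\bt^*$$
is a $*$-homomorphism from the fields $t=P_DtP_D$ into $J$. We have
$\|\wh t\,\|=\sup_{y\in Y}\|t_y\|$, and $[\wh t\,]=[1_Y\rank t]$ in $\Cu(J)$
when $t\geq0$.

Let $h$ have width at most $R$, where $2R\leq D$, and put
$h^\sharp=h-(P_D\ul hP_D)^{\wedge}$. This is $h$ with its values at the arrows
$(\af y,|\af|-|\bt|,\bt y)$, $y\in Y$, $|\af|,|\bt|<D$, replaced by zero.
Consider an arrow $(x,i-j,x')$ in its support, with $\sm^ix=\sm^jx'$ and
$i,j\leq R$. Then
\begin{equation}\label{eq-cross}
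x=\af y,\quad y\in Y,\quad|\af|<D-R\qquad\Longrightarrow\qquad i>|\af|,
\end{equation}
since otherwise $x'=\bt y$ with $|\bt|=|\af|-i+j<D$. The same holds for $x'$
and $j$. So $\wh P_{D-R}-\wh P_R$ annihilates $h^\sharp$ on both sides, and
for fields $t=P_DtP_D$ we get
\begin{equation}\label{eq-module}
h\,\wh t=(\ul h\,t)^\wedge\quad\text{whenever }\ t=(P_{D-R}-P_R)\,t.
\end{equation}

Given a field of projections $q$, we write $t^o=qt(1-q)+(1-q)tq$. Note that
$\|t^o\|=\|[q,t]\|$.

\begin{prop}\label{prop-cut}
Let $\CS$ be a finite set of elements of width at most $R$, let $D\geq2R$, and
let $q$ be a field of projections with $P_R\leq q\leq P_{D-R}$. Let $\CQ$ be a
finite clopen partition of $U$. Then $\CP$ can be chosen so that there is a
column $u\in M_{N,1}(C^*(\sm))$, with $u^*u=1$, for which the $C^*$-algebra
$$\fC=\{x\in C^*(\sm):uxu^*\in M_N(\fB)\}$$
contains $1$ and the following hold.
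\begin{enumerate}
\item[(a)] If a function $g$ is constant on the atoms of $\CQ$, then $1_Yg$ and
$L(1_Yg)$ belong to $\fB$.
\item[(b)] If a field $t=P_DtP_D$ is constant on the atoms of $\CQ$ and
commutes with $q$, then $\wh t\in\fC$. If also $t\geq0$, then in $\Cu(\fB)$,
$$[u\wh tu^*]=[1_Y\rank((1-q)t)]+[L(1_Y\rank(qt))].$$
\item[(c)] $\Phi(u\,\wh{t^o}\,u^*)=0$ for every field $t=P_DtP_D$.
\item[(d)] $h-(\ul h^{\,o})^\wedge\in\fC$ for every $h\in\CS$.
\end{enumerate}
\end{prop}

\begin{proof}
Refine $\CQ$ so that it refines $\{U_c\}$ and $q$ is constant on its atoms. Our
columns are indexed by a symbol $0$ and by the pairs $(\af,c)$ with $|\af|<D$
and $c\in\Sigma$. Put $z_0=1$ and
$z_{(\af,c)}=s_c^*\sum_\bt q_{\af\bt}s_\bt^*$. These elements do not depend on
$\CP$ or $Y$. Choose $\CP$ so fine that the following finitely many functions
are constant on its atoms: the $1_{\sm(O)}$ for $O\in\CQ$, and the nonzero
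functions among
\begin{equation}\label{eq-coeff}
x\mapsto(z_\mu hz_\nu^*)(x,k,\sm^kx),\qquad
x\mapsto(z_\mu hz_\nu^*)(\sm^kx,-k,x),
\end{equation}
where $h\in\CS$ and $k\geq0$. (They are extended by zero off $\dom\sm^k$.)

Let $Y$ be given by Lemma~\ref{lem-marker}. Let $\iota$ be the column whose
only nonzero entry is $\iota_0=1$. Let $v$ be the column with $v_0=0$ and
$v_{(\af,c)}=s_c^*1_Ys_\af^*$. Then $v^*v=\wh P_D$ and $\iota^*v=0$, so
$$u=\iota(1-\wh q\,)+v\wh q$$
is an isometry. It carries the range of $q_y$ across the cut, to the point
$\sm y$.

(a) We have $1_Yg\in J$. If $x\in Z$, then all $\sm$-preimages of $x$ lie in
$Y$, except for its predecessor in $Z$. The atom of that predecessor is
determined by the itinerary of $x$. So the restriction to $Z$ of
$\chi_c=1_{\sm(Y\cap U_c)}$ depends only on the itinerary, that is,
$\chi_c\in\fB$. For an atom $O\subset U_c$ of $\CQ$ we obtain
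$L1_{Y\cap O}=\chi_c1_{\sm(O)}\in\fB$.

(b) For any field $t=P_DtP_D$ commuting with $q$,
\begin{equation}\label{eq-blocks}
u\wh tu^*=\iota\,((1-q)t)^\wedge\,\iota^*+v\,(qt)^\wedge\,v^*.
\end{equation}
The first term is a matrix over $J$. The second is the direct sum over $c$ of
the matrices of functions $\big(L(1_{Y\cap U_c}(qt)_{\af\bt})\big)_{\af,\bt}$.
So (b) follows from (a). Similarly
$uu^*=\iota(1-\wh q\,)\iota^*+v\wh qv^*$ lies in $M_N(\fB)$, and $1\in\fC$.

(c) The entries of $u\wh{t^o}u^*$ are supported on the arrows
$(\bt y,|\bt|+1,\sm y)$, $y\in Y$, and their inverses. None of these is in
$G_\tau$.

(d) Put $h'=h-(\ul h^{\,o})^\wedge$. We first show that $uh'u^*$ is a matrix
over $C^*(\tau)$. We have $h'=h^\sharp+\wh t$ for a field $t$ commuting with
$q$, so by \eqref{eq-blocks} only $h^\sharp$ needs attention. Since
$\wh q-\wh P_R$ annihilates $h^\sharp$, the matrix $uh^\sharp u^*$ is unchanged
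if we replace $q$ by $P_R$ in the definition of $u$. Conjugation by that column
moves an arrow $(x,i-j,x')$ of the support of $h^\sharp$ to
$$\big(\sm^kx,\ (i-k)-(j-k'),\ \sm^{k'}x'\big).$$
Here $k=|\af|+1$ if $x=\af y$ with $y\in Y$ and $|\af|<R$, and $k=0$ otherwise;
$k'$ is defined likewise from $x'$. By \eqref{eq-cross}, $k\leq i$. By
Lemma~\ref{lem-marker}(a) and the definition of $k$, we have $\sm^lx\notin Y$
for $k\leq l<i$. The same holds for $x'$, so the new arrow is in $G_\tau$.

It remains to restrict $uh'u^*$ to $G_\tau|_Z$. By (c), we may restrict
$uhu^*$ instead. The function $\wh q$ vanishes on arrows with range or source
in $Z$, and $u_{(\af,c)}=\chi_cz_{(\af,c)}$. So on $G_\tau|_Z$ the entry
$u_\mu hu_\nu^*$ equals $z_\mu hz_\nu^*$ multiplied on each side by $1$ or by
some $\chi_c$. By \eqref{eq-coeff} this restriction belongs to $\fD$.
\end{proof}

Parts (b) and (c) hold, with the same proof, for square matrices of fields,
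with $q$ acting diagonally.

\section{Projections and the property (IH)}

\subsection{The monoid of projections}
Let $(X,\sm)$ be any system. Let $\approx$ be the equivalence relation on
$C_c(X,\N)$ generated by the \emph{moves} $z+g\leftrightarrow z+Lg$, where
$z\in C_c(X,\N)$ and $g\in C_c(U,\N)$. For row-finite graphs, part (a) below
and the case $K=\emptyset$ of part (b) are in \cite{AMP}. The proof rounds
flows, a device familiar from equidecomposition problems \cite{MU}. Its last
step follows the principle that unperforation forces separativity in refinement
monoids \cite{Che}.

\begin{prop}\label{prop-V}
Let $(X,\sm)$ be a system.
\begin{enumerate}
\item[(a)] Every projection in $C^*(\sm)\otimes\CK$ is equivalent to some
$d(f)$, and $d(f)\sim d(f')$ if and only if $f\approx f'$.
\item[(b)] Let $K\subset X\setminus U$ be compact and open in $X$, and let
$n\geq1$. If projections $p,p'$ satisfy $n[p']\leq n[p]+(n-1)[1_K]$, then
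$[p']\leq[p]$.
\end{enumerate}
\end{prop}

\begin{proof}
To prove the first assertion we may assume, by Lemma~\ref{lem-reduce}, that the
system is compact and $p\in C^*(\sm)$. Choose a self-adjoint $h$ of width at
most $R$ with $\|p-h\|<1/8$, and a field of projections $q\geq P_R$ with
$\|[q,\ul h]\|<1/8$. Apply Proposition~\ref{prop-cut} with $\CS=\{h\}$ and $D$
large. Then $p$ is within $1/4$ of a self-adjoint element of $\fC$, so it is
equivalent to a projection in $\fC$. Lemma~\ref{lem-structure}(c) now shows
that $p$ is equivalent to a diagonal projection.

Call $F\in C_c(U,\Z)$ a \emph{flow out of} $f\in C_c(X,\N)$ if there are
$0=F_0,F_1,\dots,F_l=F$ in $C_c(U,\Z)$ with
\begin{equation}\label{eq-flow}
\max(F_i,F_{i+1})\leq f+L\min(F_i,F_{i+1})\qquad(0\leq i<l).
\end{equation}
With $f_i=f+LF_i-F_i$ and $g=F_{i+1}-F_i$, condition \eqref{eq-flow} says that
$f_i=z+g_++Lg_-$ for some $z\geq0$. In that case $f_{i+1}=z+Lg_++g_-$. Thus
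$f\approx f'$ if and only if $f'=f+LF-F$ for a flow $F$ out of $f$. We then say
that $F$ leads from $f$ to $f'$. In that case $F$ also leads from $f+z$ to
$f'+z$ for every $z\geq0$, and $-F$ leads from $f'$ to $f$. Successive flows
add.

For $F,F'\in C_c(U,\Z)$ and $h\in C_c(X,\Z)$ we have
\begin{equation}\label{eq-round}
F\leq nh+(n-1)1_K+LF'\quad\Longrightarrow\quad
\lceil F/n\rceil\leq h+L\lceil F'/n\rceil.
\end{equation}
Indeed $LF'\leq nL\lceil F'/n\rceil$, which settles the points outside $K$. On
$K$ we have $F=0$, and the integer $h+L\lceil F'/n\rceil$ exceeds $-1$. The
ceiling commutes with $\max$ and $\min$. So if $F$ is a flow out of
$nf+(n-1)1_K$, then $\lceil F/n\rceil$ is a flow out of $f$.

Clearly $f\approx f'$ implies $d(f)\sim d(f')$. Suppose conversely that
$d(f)\sim d(f')$. The supports of $f$ and $f'$ generate the same invariant open
set $O$, and the equivalence takes place over $C^*(\sm|_O)$. By
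Remarks~\ref{rmk-gpd}(b), $f'=f+Lg-g$ for some $g\in C_c(U\cap O,\Z)$. Each
point of $O$ has a compact open neighborhood whose indicator function is
$\approx$-equivalent to a function below $f$, and likewise for $f'$. So for
some $m\geq1$, both $mf$ and $mf'$ are $\approx$-equivalent to functions which
dominate $g_++Lg_-$.

Let $k+l=2m-1$ with $k,l\geq0$. As $k\geq m$ or $l\geq m$, some flow $F$ leads
from $kf+lf'$ to a function $z\geq g_++Lg_-$. The flows $F$, $g$, $-F$ lead
successively through
$$(k+1)f+lf',\qquad f+z,\qquad f'+z,\qquad kf+(l+1)f',$$
and their sum is $g$. Doing this for $l=0,\dots,2m-1$ shows that $2mg$ is a
flow out of $2mf$. By rounding, $g$ is a flow out of $f$. Hence $f\approx f'$,
and (a) is proved.

For (b), let $p\sim d(f)$ and $p'\sim d(f')$. By (a), there is a flow $F$ out
of $nf+(n-1)1_K$ with $F\leq n(f-f')+(n-1)1_K+LF$. By \eqref{eq-round}, the
flow $\lceil F/n\rceil$ leads from $f$ to a function that dominates $f'$.
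\end{proof}

If $n[p]+[z]\leq n[p]$, then iteration gives $n[p]+n[z]\leq n[p]$. So by (b),
\emph{a projection is infinite as soon as one of its multiples is}. The same
holds for proper infiniteness, directly from (b).

\subsection{Labeled graph $C^*$-algebras with the property (IH)}
Let $(E,\CL,\CB)$ be a labeled space, with the system of
Remarks~\ref{rmk-gpd}(c).

\begin{dfn}
A set $B\in\CB$ with $T1_B\neq1_B$ is \emph{growing} if $T1_B\geq1_B$, and
\emph{shrinking} if $T1_B\leq1_B$. We say that $A\in\CB$ \emph{connects to} $B$
if $B\subset\bigcup_ir(A,\dt_i)$ for finitely many words $\dt_i$.
\end{dfn}

Thus $B$ is growing if $B\subset\bigcup_ar(B,a)$, and either the inclusion is
proper or two of the sets $r(B,a)$ meet. Since $p_B\sim d(T1_B)$, the
projection of a growing or shrinking set is infinite. Similar sufficient
conditions appear in \cite[Remark 3.6]{JKK} and \cite[Section 2]{Ka4}. We show
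that these sets account for all infinite projections.

\begin{prop}\label{prop-infinite}
Every projection $p\in C^*(E,\CL,\CB)\otimes\CK$ is equivalent to $d(f)$ for
some $0\leq f\in\CF$. For any such $f$, the projection $p$ is infinite if and
only if $A=\supp f$ connects to a growing or shrinking set.
\end{prop}

\begin{proof}
The first assertion follows from Proposition~\ref{prop-V}(a), because
$f\approx L^kf$. If $A$ connects to a growing or shrinking set $B$, then
$[p_B]\leq n[p]$ for some $n$. So a multiple of $p$ is infinite, and hence so
is $p$.

Let $p$ be infinite. Then $f\approx f+z$ for some $z\neq0$. Let $\mathcal I$ be
the set of $g\in C_c(X,\N)$ such that $A$ connects to the support of
$L^kg\in\CF$ for all large $k$. We have $f\in\mathcal I$. A sum lies in
$\mathcal I$ exactly when its terms do, and $g\in\mathcal I$ exactly when
$Lg\in\mathcal I$. So all functions in a chain of moves from $f$ to $f+z$ lie
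in $\mathcal I$, and $z=(L-1)(g-g')$ with $g,g'\in\mathcal I$. For large $k$,
the function $F=L^k(g-g')$ lies in $\CF$, and $A$ connects to its support. As
$\sm$ is defined everywhere, $TF-F=L^kz\gneq0$.

It suffices to find a growing or shrinking set inside $\supp F$. From
$F\leq TF\leq TF_+$ we get $F_+\leq TF_+$. There are two cases.

If $TF_+\neq F_+$, put $h=F_+$, $m=\max h$ and $B=\supp h$. Then $h\lneq Th$,
and $1_B\leq h\leq Th\leq mT1_B$ gives $1_B\leq T1_B$.

If $TF_+=F_+$, put $h=F_-$, $m=\max h$ and $B=\{h=m\}$. Then $Th\lneq h$, and
$mT1_B\leq Th\leq h$ gives $T1_B\leq1_B$.

In both cases we are done unless $T1_B=1_B$. But then $h-1_B\geq0$ satisfies
the same strict inequality as $h$ and has a smaller maximum, and we repeat the
argument with it. The process stops, since $0$ satisfies neither strict
inequality.
\end{proof}

\begin{lem}\label{lem-effective}
Let $(X,\sm)$ be a system in which $1_K$ is infinite for every nonempty compact
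open set $K$. Then $G_\sm$ is effective and $C^*(\sm)$ has the property (IH).
\end{lem}

\begin{proof}
If $G_\sm$ is not effective, then some $\sm^l$, $l\geq1$, is the identity on a
nonempty compact open set. The union $K$ of its forward images is compact and
open, and $\sm$ is a homeomorphism of $K$ of finite order. The corner of $1_K$
is then the subhomogeneous algebra $C(K)\rtimes\Z$, so $1_K$ is finite. Hence
$G_\sm$ is effective, and Remarks~\ref{rmk-gpd}(a) gives (IH).
\end{proof}

\begin{thm}\label{thm-IH}
For a labeled space $(E,\CL,\CB)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $C^*(E,\CL,\CB)$ has the property (IH).
\item[(b)] $p_A$ is infinite for every nonempty $A\in\CB$.
\item[(c)] Every nonempty $A\in\CB$ connects to a growing set.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). The converse follows from Lemma~\ref{lem-effective},
since $1_K\sim d(L^k1_K)$ and $L^k1_K\in\CF$ for large $k$. By
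Proposition~\ref{prop-infinite}, (c) implies (b), and it remains to show that
(b) excludes shrinking sets.

Let $B$ be shrinking and write $1_B-T1_B=1_C$. Then
$\sum_{j<k}T^j1_C\leq1_B$ for all $k$, so the sets $C_j=\supp T^j1_C$ are
disjoint. The map $T$ takes nonzero positive functions supported in $C_j$ to
nonzero positive functions supported in $C_{j+1}$. Suppose $C$ connects to a
nonempty set $B'$. Then $B'$ is covered by finitely many $C_j$. If $C_j$ is the
first one it meets, then $T1_{B'}$ vanishes on $C_j$, so $B'$ is not growing.
If $C_j$ is the last one, then $T1_{B'}$ does not vanish on $C_{j+1}$, so $B'$
is not shrinking. By Proposition~\ref{prop-infinite}, $p_C$ is finite, and (b)
fails.
\end{proof}

\subsection{An example: the property (IH) without loops}
In \cite{JKP}, a loop is a pair $(\af,A)$ with
$\emptyset\neq A\subset r(A,\af)$ and $|\af|\geq1$. We modify the Thue--Morse
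example of that paper so that all loops disappear.

\begin{ex}\label{ex-noloop}
Let $\omega\in\{0,1\}^\Z$ be a two-sided Thue--Morse sequence. It contains no
cube, and each of its words occurs with bounded gaps. Let $E^0=\Z$, with two
edges from $i$ to $i+1$, labeled $(\omega_i,0)$ and $(\omega_i,1)$. The ring
$\CE$ consists of the finite unions of the sets $r(\af)$. Each vertex emits two
labels, so $(E,\CL,\CE)$ is disagreeable by \cite[Proposition 3.2]{JKP}.

A loop $(\af,A)$ would make $\af^3$ a labeled path and produce a cube in
$\omega$. So there are no loops. However $T1_{E^0}=2\cdot1_{E^0}$, so $E^0$ is
growing. Every nonempty $A\in\CE$ has bounded gaps, and hence connects to
$E^0$. By Theorem~\ref{thm-IH}, $C^*(E,\CL,\CE)$ has the property (IH). Thus
the additional hypothesis in \cite[Theorem 3.13(b)]{JKP} cannot be omitted.
\end{ex}

\section{Comparison of positive elements and pure infiniteness}

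\subsection{Unperforation of the Cuntz semigroup}
We first transfer a Cuntz inequality to the cut system. The smaller element is
cut once. The larger one is cut twice, on either side of the first cut, and the
finite dimensional piece in between is shared by the two sides.

\begin{prop}\label{prop-transfer}
Let $(X,\sm)$ be compact, let $a,b\in C^*(\sm)_+$ satisfy $m[a]\leq n[b]$, and
let $0<\ep<1$. Then there are $\CQ$, $Y$ and $\fB$ as in
Proposition~\ref{prop-cut}, elements $a_1,b_1\in M_N(\fB)_+$, and functions
$f,g^+,g^-:Y\to\N$, constant on the intersection of $Y$ with each atom of
$\CQ$, such that
\begin{enumerate}
\item[(a)] $[(a-\ep)_+]\leq[a_1]$ and $[b_1]+[f]\leq[b]$ in $\Cu(C^*(\sm))$;
\item[(b)] $g^++g^-\leq nf$;
\item[(c)] $m[a_1]\leq n[b_1]+[g^-]+[Lg^+]$ in $\Cu(\fB)$.
\end{enumerate}
If $a$ is a projection, then $a_1$ can be taken to be a projection.
\end{prop}

\begin{proof}
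Put $\eta=\ep/7$. Choose an $n\times m$ matrix $w$ with entries of finite width
such that $\|a\otimes1_m-w^*(b\otimes1_n)w\|<\eta$, and put
$\dt=\eta/(2+6\|w\|^2)$. Choose positive $a_0,b_0$ of finite width with
$\|a-a_0\|<\dt$ and $\|b-b_0\|<\dt$. Let $\CS$ consist of $a_0$, $b_0$ and the
entries of $w$, and let $R\geq1$ bound their widths.

Three applications of Lemma~\ref{lem-WvN} give integers $k_1,k_2$, $D\geq2R$
and fields of projections
$$P_R\leq q_1\leq P_{k_1}\leq P_{k_1+R}\leq q\leq P_{k_2}
\leq P_{k_2+R}\leq q_2\leq P_{D-R}$$
with $\|[q,\ul{a_0}]\|<\dt$ and $\|[q_i,\ul{b_0}]\|<\dt$ for $i=1,2$. Put
$e=q_2-q_1$ and
$$t_0=(e\,\ul{b_0}\,e-3\dt)_+,\qquad t=\ul w^*(t_0\otimes1_n)\ul w,\qquad
t_1=(t-t^o-4\eta)_+.$$
Choose $\CQ$ so that all these fields are constant on its atoms, and apply
Proposition~\ref{prop-cut}. Define
$$f=1_Y\rank t_0,\qquad g^+=1_Y\rank(qt_1),\qquad g^-=1_Y\rank((1-q)t_1).$$

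The projection $e$ commutes with $q$, so $\wh e\in\fC$. Let $h\in\CS$. Because
of the gaps of length $R$ above, $\ul h^{\,o}=e\,\ul h^{\,o}e$. Hence
\begin{equation}\label{eq-inC}
(1-\wh e\,)h=(1-\wh e\,)\big(h-(\ul h^{\,o})^\wedge\big)\in\fC.
\end{equation}
So $\fC$ contains the elements
$$a'=a_0-(\ul{a_0}^{\,o})^\wedge,\qquad
b'=\big((1-\wh e\,)b_0(1-\wh e\,)-3\dt\big)_+.$$
Here $a'$ is self-adjoint and $\|a-a'\|<2\dt\leq\eta$.

By \eqref{eq-module},
$\|(1-\wh e\,)b_0\wh e\,\|\leq\|(1-e)\ul{b_0}e\|<2\dt$. So $b$ is within $3\dt$
of the orthogonal sum $(1-\wh e\,)b_0(1-\wh e\,)+(e\,\ul{b_0}\,e)^\wedge$.
Therefore
\begin{equation}\label{eq-b}
[b']+[f]=[b'+\wh t_0]\leq[b],\qquad\|b-b'-\wh t_0\|<6\dt.
\end{equation}
Put $a_1=u(a'-6\eta)_+u^*$ and $b_1=ub'u^*$. Then (a) holds. If $a$ is a
projection, the spectrum of $a'$ lies within $\eta$ of $\{0,1\}$, and we may
replace $a_1$ by its support projection.

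Let $x=w^*(b'\otimes1_n)w$. As $b'$ is orthogonal to $\wh e$, \eqref{eq-inC}
shows that $x\in M_m(\fC)$ and $[x]\leq n[b']$ in $\Cu(\fC)$. By
\eqref{eq-module}, $w^*(\wh t_0\otimes1_n)w=\wh t$. So \eqref{eq-b} gives
$$\|a'\otimes1_m-x-\wh t\,\|<2\dt+\eta+6\dt\|w\|^2=2\eta.$$
Conjugate by $u$ and apply $\Phi$. Proposition~\ref{prop-cut}(b) and (c) yield
$$\|a'\otimes1_m-x-(t-t^o)^\wedge\|<2\eta.$$
Comparing the two estimates, we see that $\|t^o_y\|<4\eta$ for $y\in Y$. Hence
$\rank t_1\leq\rank t\leq n\rank t_0$ on $Y$, which is (b). Finally
$t-t^o\geq0$, so $\|a'\otimes1_m-x-\wh t_1\|<6\eta$. Thus
$$m[(a'-6\eta)_+]\leq n[b']+[\wh t_1]\quad\text{in }\Cu(\fC),$$
and (c) follows from Proposition~\ref{prop-cut}(b).
\end{proof}

Next we extend Proposition~\ref{prop-V}(b) to positive elements over $\fB$.

\begin{lem}\label{lem-B}
Let $a,b\in M_N(\fB)_+$ satisfy $n[a]\leq n[b]+(n-1)[1_Y]$ in $\Cu(\fB)$, where
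$N,n\geq1$. Then $a\precsim b$ in $M_N(C^*(\tau))$.
\end{lem}

\begin{proof}
\emph{Step 1.} Assume that $\pi(a)$ and $\pi(b)$ have constant rank on each
circle of $\fD$. Then $\Her(\pi(a))$ is unital, and its unit lifts to a
projection $p\in\Her(a)$ by Remarks~\ref{rmk-Cu}(b). The algebra
$(1-p)\Her(a)(1-p)$ is hereditary in $M_N(J)$, so it is AF. Hence $\Her(a)$ has
an increasing approximate unit of projections $p_k$. Likewise $\Her(b)$ has
one, say $p'_l$. For each $k$ there is $l$ with
$n[p_k]\leq n[p_l']+(n-1)[1_Y]$. As $Y$ is disjoint from $\dom\tau$,
Proposition~\ref{prop-V}(b) for $(X,\tau)$ gives $p_k\precsim p_l'\precsim b$.
Thus $a\precsim b$.

\emph{Step 2.} The projections $1_{X_\kappa}$ and $1_{\Omega_k}$ lie in $\fB$
and are central in $C^*(\tau)$. So the hypothesis passes to the corresponding
direct summands. Step 1 applies on $X\setminus\bigcup_\kappa X_\kappa$, which
misses $Z$. We may therefore work on a single $X_\kappa$, where $\pi(a)$ and
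$\pi(b)$ are matrix functions on $\T$.

Fix $0<\ep<1$. Let $\nu(z)$ be the number of eigenvalues of $\pi(a)(z)$ in
$[2\ep,\infty)$, with multiplicity. Since $\pi(1_Y)=0$,
$$\rank\pi((a-2\ep)_+)\leq\nu\leq\rank\pi((a-\ep)_+)\leq\rank\pi(b).$$
The function $\nu$ is upper semicontinuous and $\rank\pi(b)$ is lower
semicontinuous. If they are equal, they are constant, and Step 1 gives
$(a-\ep)_+\precsim b$.

Otherwise $\nu<\rank\pi(b)$ on a nonempty open set. By
Remarks~\ref{rmk-Cu}(c), $\pi((a-2\ep)_+)\oplus c\precsim\pi(b)$ for some
positive $c$ of norm one. So $\Her(\pi(b))$ contains orthogonal positive
elements equivalent to $\pi((a-3\ep)_+)$ and to $(c-\ep)_+$. Lift them to
orthogonal positive elements $b',b''\in\Her(b)$. Then $\pi(b'')\neq0$, and by
Remarks~\ref{rmk-Cu}(b),
$$(a-4\ep)_+\precsim b'\oplus j$$
for a projection $j\in1_{X_\kappa}J\otimes\CK$.

We claim that $j\precsim b''$ modulo $J_0$. Let $\lambda$ be the representation
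on the $\ell^2$-space of an orbit in $X_\kappa\setminus(Z\cup\Omega)$. The
orbit is infinite, and $\lambda(J)$ is the algebra of compact operators by
Lemma~\ref{lem-structure}(b). So $\lambda$ induces a unital homomorphism from
$C(\kappa)\rtimes\Z$ to the Calkin algebra. The gauge action is unitarily
implemented in $\lambda$, so the kernel of this homomorphism is
gauge-invariant. It is therefore zero, as $\kappa$ is a single cycle. Hence
$\lambda(b'')$ is not compact. It follows that a strictly positive element of
$\Her(b'')\cap M_N(J)$ has infinite rank in every such $\lambda$. By
Lemma~\ref{lem-structure}(b) and Remarks~\ref{rmk-Cu}(c), it dominates $j$
modulo $J_0$. This proves the claim.

Thus $(a-4\ep)_+\precsim b$ modulo $J_0$, and so
$(a-5\ep)_+\precsim b\oplus j_0$ for a projection $j_0\in J_0\otimes\CK$. For
large $k$ we have $j_0=1_{\Omega_k}j_0$. Then $(a-5\ep)_+\precsim b$ holds on
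$X_\kappa\setminus\Omega_k$. It holds on $X_\kappa\cap\Omega_k$ by Step 1. As
$\ep$ was arbitrary, $a\precsim b$.
\end{proof}

\begin{thm}\label{thm-Cu}
For every system $(X,\sm)$, the Cuntz semigroup of $C^*(\sm)$ is unperforated:
if $n[a]\leq n[b]$ for some $n\geq1$, then $[a]\leq[b]$. In particular, this
holds for $C^*(E,\CL,\CB)$ for every labeled space.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-reduce}, we may assume that the system is compact and
$a,b\in C^*(\sm)$. Apply Proposition~\ref{prop-transfer} with $m=n$, and put
$g=\lceil g^+/n\rceil$. Then $0\leq g\leq f$, and
$$g^+\leq ng,\qquad g^-\leq nf-g^+\leq n(f-g)+(n-1)1_Y.$$
By Proposition~\ref{prop-cut}(a), $b_2=b_1\oplus d(f-g)\oplus d(Lg)$ is a
matrix over $\fB$, and
$$n[a_1]\leq n[b_2]+(n-1)[1_Y]\quad\text{in }\Cu(\fB).$$
Lemma~\ref{lem-B} gives $a_1\precsim b_2$. In $\Cu(C^*(\sm))$ we have
$[Lg]=[g]$, so
$$[(a-\ep)_+]\leq[a_1]\leq[b_2]=[b_1]+[f]\leq[b].$$
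Now let $\ep\to0$.
\end{proof}

\begin{remark}\label{rmk-sharp}
Total disconnectedness cannot be omitted, even when $U=\emptyset$. The real
projective plane carries a nontrivial complex line bundle whose direct sum with
itself is trivial. Nor is the conclusion a general feature of classifiable
algebras. A simple unital AH algebra of bounded dimension with torsion in $K_0$
has incomparable projections with equivalent multiples.
\end{remark}

\subsection{Infinite projections in hereditary subalgebras}

\begin{thm}\label{thm-her}
Let $(X,\sm)$ be a system, $\fH$ a hereditary subalgebra of $C^*(\sm)$, and $I$
the ideal it generates. For each projection $p\in I\otimes\CK$ there is a
projection $p'\in\fH$ which generates the same ideal of $C^*(\sm)\otimes\CK$ as
$p$. Moreover $p'$ is infinite (properly infinite) if and only if $p$ is.
\end{thm}

\begin{proof}
Intersecting $\fH$ with the ideal determined by $p$, we may assume that $p$ is
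full in $I\otimes\CK$. Let $b$ be strictly positive in $\fH$. Then
$[p]\leq n[b]$ for some $n$. We must find a projection $p'\precsim b$ such that
$p$ lies in the ideal generated by $p'$. For this we may assume, by
Lemma~\ref{lem-reduce}, that the system is compact and $p,b\in C^*(\sm)$.

Proposition~\ref{prop-transfer} with $m=1$ gives a projection $a_1$ with
$p\precsim a_1$ and $[a_1]\leq n[b_1]+[d]$ in $\Cu(\fB)$, where
$d=d(g^-+Lg^+)$. By Remarks~\ref{rmk-Cu}(c), $\Her(\pi(b_1))$ contains a
projection which is nonzero on each circle where $\pi(b_1)$ has no zero. Lift
it to a projection $e_0\in\Her(b_1)$. On any other circle, evaluation at a zero
of $\pi(b_1)$ gives $\rank\pi(a_1)\leq\rank\pi(d)$. So $\pi(a_1)$ lies in the
ideal generated by $\pi(e_0)$ and $\pi(d)$.

Let $(e_k)_{k\geq1}$ be an increasing approximate unit of projections for the
AF algebra $(1-e_0)\Her(b_1)(1-e_0)\cap M_N(J)$. In $\fB\otimes\CK$, let $I_0$
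be the ideal generated by $d,e_0,e_1,\dots$, and let $I_1$ be the ideal
generated by $d$ and $b_1$. Then
$I_1\cap(J\otimes\CK)\subset I_0\subset I_1$, so
$$a_1\in I_1\cap(I_0+J\otimes\CK)=I_0.$$
Being a projection, $a_1$ lies in the ideal generated by $d$ and $e_0+e_k$ for
some $k$. In $\Cu(C^*(\sm))$ we have $[d]=[g^-+g^+]\leq n[f]$ and
$[b_1]+[f]\leq[b]$. So $p'=(e_0+e_k)\oplus d(f)$ has the required properties.

Each of $p$ and $p'$ is dominated by a multiple of the other. The last
assertion thus follows from the observation after Proposition~\ref{prop-V}.
\end{proof}

\begin{cor}\label{cor-her}
A hereditary subalgebra of $C^*(E,\CL,\CB)$ contains an infinite projection if
and only if the ideal it generates contains $p_B$ for some growing or shrinking
set $B\in\CB$.
\end{cor}

\begin{proof}
Necessity follows from Proposition~\ref{prop-infinite}, and sufficiency from
Theorem~\ref{thm-her} with $p=p_B$.
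\end{proof}

\subsection{Properly infinite elements and purely infinite algebras}
A trace $\varphi$ may take the value $\infty$. The rank it assigns to a
positive element is $d_\varphi(a)=\lim_k\varphi(a^{1/k})$.

\begin{cor}\label{cor-element}
Let $(X,\sm)$ be a system, let $a\in C^*(\sm)\otimes\CK$ be a nonzero positive
element, and let $n\geq1$.
\begin{enumerate}
\item[(a)] $a$ is infinite (properly infinite) if and only if $a\otimes1_n$ is.
\item[(b)] $a$ is properly infinite if and only if
$d_\varphi(a)\in\{0,\infty\}$ for every lower semicontinuous trace $\varphi$.
\end{enumerate}
\end{cor}

\begin{proof}
The forward implications are clear. If $n[a]+[z]\leq n[a]$, then
$n([a]+[z])\leq n[a]$, and Theorem~\ref{thm-Cu} gives $[a]+[z]\leq[a]$. Taking
for $z$ a suitable nonzero element, or $z=a$, proves (a).

Since $C^*(\sm)$ is nuclear, the functionals on its Cuntz semigroup are the
$d_\varphi$; see \cite[Section 4]{ERS} and \cite[Remark 2.29]{BK}. By
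\cite[Proposition 6.2]{ERS}, almost unperforation has the following
consequence. If $b$ lies in the ideal generated by $a$, and $d_\varphi(b)<1$
whenever $d_\varphi(a)=1$, then $b\precsim a$. Under the condition in (b) there
is no $\varphi$ with $d_\varphi(a)=1$, so we may take $b=a\oplus a$.
\end{proof}

Recall from \cite[Remark 3.4 and Definition 4.2]{JKP} what it means for
$(E,\CL,\CE)$ not to be strongly disagreeable. There are then a hereditary
saturated set $H\subset\CE$, a set $A\in\CE\setminus H$ and a labeled path
$\bt$ such that, for all $n$, $r(A,\af)\in H$ for every word $\af\neq\bt^n$ of
length $n|\bt|$.

\begin{cor}\label{cor-PI}
For every labeled space $(E,\CL,\CB)$, the following are equivalent:
\begin{enumerate}
\item[(a)] All quotients of $C^*(E,\CL,\CB)$ have the property (IH).
\item[(b)] $C^*(E,\CL,\CB)$ is purely infinite.
\item[(c)] $p_A$ is properly infinite for every nonempty $A\in\CB$.
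\end{enumerate}
When $\CB=\CE$, they imply that the labeled space is strongly disagreeable.
\end{cor}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) hold by
\cite[Proposition 4.7 and Theorem 4.16]{KR}. Assume (c). Then every nonzero
diagonal projection is properly infinite, and this passes to the restriction of
$\sm$ to any closed invariant set. By Lemma~\ref{lem-effective}, all these
restrictions are effective and their algebras have (IH). By
Remarks~\ref{rmk-gpd}(a) there are no other quotients, so (a) holds.

Suppose that (c) holds and $H,A,\bt$ are as above. The ideal generated by
$\{p_B:B\in H\}$ does not contain $p_A$ (see \cite[Section 2]{JKP}). Its
quotient is $C^*(\sm|_F)$ for a closed invariant set $F$, and the image of
$p_A$ is $1_K$ for a nonempty compact open $K\subset F$. All points of $K$
visit the sets $X_a$ in the order $\bt\bt\cdots$, so every $\sm^k$ is injective
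on $K$. An arrow with range and source in $K$ is therefore determined by its
source and its degree.

By Proposition~\ref{prop-V}(a), $1_K\approx2\cdot1_K+z$ for some $z$. Moves are
implemented by compact open bisections. So there are two such bisections with
source $K$ and with disjoint ranges in $K$. Their $2^k$ products of length $k$
have source $K$ and disjoint ranges in $K$, while their degrees are bounded by
a constant times $k$. This is impossible for large $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo,
\emph{Nonstable $K$-theory for graph algebras},
Algebr. Represent. Theory 10 (2007), 157--178.

\bibitem{BP} T. Bates and D. Pask,
\emph{$C^*$-algebras of labelled graphs},
J. Operator Theory 57 (2007), 207--226.

\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski,
\emph{The $C^*$-algebras of row-finite graphs},
New York J. Math. 6 (2000), 307--324.

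\bibitem{BK} E. Blanchard and E. Kirchberg,
\emph{Non-simple purely infinite $C^*$-algebras: the Hausdorff case},
J. Funct. Anal. 207 (2004), 461--513.

\bibitem{BCM} G. Boava, G. G. de Castro and F. de L. Mortari,
\emph{Groupoid models for the $C^*$-algebra of labelled spaces},
Bull. Braz. Math. Soc. 51 (2020), 835--861.

\bibitem{BCS} J. Brown, L. O. Clark and A. Sierakowski,
\emph{Purely infinite $C^*$-algebras associated to \'etale groupoids},
Ergodic Theory Dynam. Systems 35 (2015), 2397--2411.

\bibitem{CK} T. M. Carlsen and E. J. Kang,
\emph{Condition (K) for Boolean dynamical systems}, arXiv:1911.08238.

\bibitem{Ch} Y. M. Chan,
\emph{The Cuntz semigroup of the graph $C^*$-algebra of a finite graph},
arXiv:2610.01915.

\bibitem{Che} H. Chen,
\emph{On separative refinement monoids},
Bull. Korean Math. Soc. 46 (2009), 489--498.

\bibitem{CL} V. Chv\'atal and L. Lov\'asz,
\emph{Every directed graph has a semi-kernel},
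Lecture Notes in Math. 411, Springer, 1974, p.~175.

\bibitem{CJMST} C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob,
\emph{Borel asymptotic dimension and hyperfinite equivalence relations},
Duke Math. J. 172 (2023), 3175--3226.

\bibitem{Da} K. R. Davidson,
\emph{$C^*$-algebras by example}, Amer. Math. Soc., 1996.

\bibitem{ERS} G. A. Elliott, L. Robert and L. Santiago,
\emph{The cone of lower semicontinuous traces on a $C^*$-algebra},
Amer. J. Math. 133 (2011), 969--1005.

\bibitem{FW} N. J. Fine and H. S. Wilf,
\emph{Uniqueness theorems for periodic functions},
Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{GHK} S. Geffen, S. Hua and J. Kranz,
\emph{Dynamical comparison for local homeomorphisms}, arXiv:2608.13000.

\bibitem{HS} J. H. Hong and W. Szyma\'nski,
\emph{Purely infinite Cuntz--Krieger algebras of directed graphs},
Bull. London Math. Soc. 35 (2003), 689--696.

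\bibitem{JKK} J. A Jeong, E. J. Kang and S. H. Kim,
\emph{AF labeled graph $C^*$-algebras},
J. Funct. Anal. 266 (2014), 2153--2173.

\bibitem{JKP} J. A Jeong, E. J. Kang and G. H. Park,
\emph{Purely infinite labeled graph $C^*$-algebras}, arXiv:1703.01583.

\bibitem{Ka1} T. Katsura,
\emph{A class of $C^*$-algebras generalizing both graph algebras and
homeomorphism $C^*$-algebras I},
Trans. Amer. Math. Soc. 356 (2004), 4287--4322.

\bibitem{Ka2} T. Katsura,
\emph{A class of $C^*$-algebras generalizing both graph algebras and
homeomorphism $C^*$-algebras II},
Internat. J. Math. 17 (2006), 791--833.

\bibitem{Ka4} T. Katsura,
\emph{A class of $C^*$-algebras generalizing both graph algebras and
homeomorphism $C^*$-algebras IV},
J. Funct. Anal. 254 (2008), 1161--1187.

\bibitem{KR} E. Kirchberg and M. R\o rdam,
\emph{Non-simple purely infinite $C^*$-algebras},
Amer. J. Math. 122 (2000), 637--666.

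\bibitem{Kr} W. Krieger,
\emph{On the subsystems of topological Markov chains},
Ergodic Theory Dynam. Systems 2 (1982), 195--202.

\bibitem{Li} H. Li,
\emph{Purely infinite totally disconnected topological graph algebras},
arXiv:1510.05472.

\bibitem{LMW} C. Liu, X. Ma and J. Wu,
\emph{Groupoid strict comparison for ample groupoids: fiberwise
supramenability and topological amenability}, arXiv:2610.08511.

\bibitem{MU} A. Marks and S. Unger,
\emph{Borel circle squaring}, Ann. of Math. 186 (2017), 581--605.

\bibitem{Pu} I. F. Putnam,
\emph{The $C^*$-algebras associated with minimal homeomorphisms of the Cantor
set}, Pacific J. Math. 136 (1989), 329--353.

\bibitem{RS} T. Rainone and A. Sims,
\emph{A dichotomy for groupoid $C^*$-algebras}, arXiv:1707.04516.

\bibitem{Re} J. Renault,
\emph{Cuntz-like algebras}, in: Operator theoretical methods,
Theta, Bucharest, 2000, 371--386.

\bibitem{Ro} L. Robert,
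\emph{The Cuntz semigroup of some spaces of dimension at most two},
C. R. Math. Acad. Sci. Soc. R. Can. 35 (2013), 22--32.

\bibitem{Si} A. Sims,
\emph{Hausdorff \'etale groupoids and their $C^*$-algebras},
arXiv:1710.10897.

\end{thebibliography}

\end{document}
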